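\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ki}{K_{\infty}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}

\begin{center}
{\Large Unbounded Jordan Blocks in the Unramified Iwasawa Modules\\ of $\Zp$-Extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be a prime number and $X$ the unramified Iwasawa module of a $\Zp$-extension of a number field. Jaulent and Kisilevsky found that the Galois group of the extension need not act semisimply on $\Qp\otimes X$. We first prove that there is no bound on this failure: for every $p$, the action can have arbitrarily many Jordan blocks of arbitrarily large size, simultaneously at any finite set of $p$-power roots of unity. The same holds for the $p$-split quotient of $X$. We then turn to base fields in which $p$ splits completely. For every imaginary triquadratic field of this kind, we determine which anticyclotomic $\Zp$-extensions, ramified at all primes above $p$, fail to be semisimple at the trivial character. They are cut out by an explicit quadric surface, and there are uncountably many of them. All results are unconditional.
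\end{abstract}

\section{Introduction}

\subsection{The semisimplicity problem}

Let $\Ki/K$ be a $\Zp$-extension of a number field, $\gamma$ a topological generator of $\Gamma=\Gal(\Ki/K)$, and $\Lambda=\Zp[[\Gamma]]=\Zp[[T]]$, where $T=\gamma-1$. By a theorem of Iwasawa \cite{Iw}, the unramified Iwasawa module $X(\Ki)$ is pseudo-isomorphic to a finite sum $\bigoplus_i\Lambda/(P_i^{e_i})$ with prime elements $P_i$. We call the $P_i^{e_i}$ its \emph{elementary divisors}. Apart from the powers of $p$, they record the Jordan form of $\gamma$ on $\Qp\otimes X(\Ki)$. We say that $X(\Ki)$ is \emph{semisimple at $T$} if none of them is divisible by $T^2$.

Greenberg \cite{Gr} proved semisimplicity at $T$ for cyclotomic $\Zp$-extensions of abelian fields, and Carroll and Kisilevsky \cite{CK} treated some non-cyclotomic extensions. Jaulent \cite{Ja} and Kisilevsky \cite{Ki} then showed that it fails in general. Jaulent and Sands \cite{JS} studied the problem through the quotient $X'(\Ki)$ in which the primes above $p$ split. They showed that $X(\Ki)$ is semisimple at $T$ if no prime above $p$ splits completely in $\Ki$ and the \emph{Gross defect}
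\[
\delta(\Ki/K)=\rank_{\Zp}X'(\Ki)_\Gamma
\]
is zero. Among later positive results, Van Huele \cite{VH} proved semisimplicity at $T$ for generic $\Zp$-extensions of abelian fields (see also Kataoka \cite{Ka}). Maksoud \cite{Ma} considered abelian extensions $K$ of an imaginary quadratic field $k$ such that $p$ splits completely in $K$. He proved that $\delta(Kk_\infty/K)=0$ for all but finitely many $\Zp$-extensions $k_\infty/k$, and for all of them under the weak $p$-adic Schanuel conjecture.

These works leave two questions. The first is \emph{how large the exponents $e_i$ can be}. It is part of the problem of deciding which $\Lambda$-modules occur as $X(\Ki)$, which Ozaki \cite{Oz} solved for finite modules. The counterexamples above show that $T^2$ can divide an elementary divisor, but to our knowledge it was not known whether the exponent of $T$ is bounded. The second is \emph{which $\Zp$-extensions have positive Gross defect}. As Maksoud points out in \cite[\S1]{Ma}, there is not even a conjectural answer.

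This paper has two parts. In the first (\S\ref{sec:large}) we show that the exponents are unbounded for every $p$. In the second (\S\ref{sec:split}) we consider the case where $p$ splits completely in $K$, and answer the second question for a three-dimensional family of $\Zp$-extensions.

\subsection{Notation}

The prime $p$ is arbitrary; $p=2$ is allowed. We fix an embedding $\Qb\subset\Qb_p$ and normalize the logarithm by $\log_p p=0$. For a field $F\subset\Qb$, we write $G_F$ for its absolute Galois group and $X(F)$ for the Galois group of its maximal unramified abelian pro-$p$ extension. The quotient of $X(F)$ by the decomposition groups above $p$ is $X'(F)$.

For a place $v$ of a number field, $G_v$ is a decomposition group at $v$, and $z_v$ is the restriction of a cohomology class $z$ to $G_v$. If $w$ is real, $c_w$ is the generator of $G_w$. Homomorphisms and cochains are continuous. We put $\Phi_0=T$ and
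\[
\Phi_j=\frac{(1+T)^{p^j}-1}{(1+T)^{p^{j-1}}-1}\qquad(j\ge1).
\]

\subsection{Main theorem on large exponents}

\begin{thm}\label{thm:large}
Let $p$ be a prime number, and let $N\ge1$, $a\ge1$ and $r\ge0$ be integers. There is a $\Zp$-extension $\Ki/K$ of a number field with the following property. For every $j$ with $0\le j\le r$, each of the modules $X(\Ki)$ and $X'(\Ki)$ has at least $a$ elementary divisors of the form $\Phi_j^{\,e}$ with $e\ge N$.
\end{thm}

In particular, the power of $T$ dividing the minimal polynomial of $\gamma-1$ on $\Qp\otimes X(\Ki)$ is unbounded for each fixed $p$. The structure theorem for $\Lambda$-modules gives the following at once.

\begin{cor}
Let $Z$ be a finitely generated torsion $\Lambda$-module whose characteristic ideal is generated by a product of polynomials $\Phi_j$. Then $Z$ is pseudo-isomorphic to a quotient of $X'(\Ki)$, and hence of $X(\Ki)$, for some $\Zp$-extension $\Ki/K$.
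\end{cor}

As in the work of Jaulent and Kisilevsky, we use a finite Galois group which acts on the tower through a nontrivial character $\eta$. To obtain long blocks, we take $\eta$ on a totally real field of large degree, and we require it to be odd at a \emph{single} real place. We also arrange that the first $N$ symmetric powers of the corresponding $\Qp$-representation have no local invariants above $p$. In the resulting Euler characteristic count, every ramified prime above $p$ contributes one dimension, while the loss at infinity does not depend on the degree. The theorem of Waldschmidt and Roy supplies enough ramified primes.

\begin{rem}
Theorem \ref{thm:large} gives lower bounds for the exponents, not their exact values. Its extensions are not cyclotomic, and we do not prove that every prime above $p$ ramifies in them (see Remark \ref{rem:ram}).
\end{rem}

\subsection{Main theorems in the split case}

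Let $K$ be an imaginary field with $\Gal(K/\Q)\simeq(\Z/2)^3$ in which $p$ splits completely, for example $K=\Q(\mu_{24})$ with $p\equiv1\pmod{24}$. Then $K\subset\Qp$. Let $k_1,\dots,k_4$ be the imaginary quadratic subfields of $K$, and $\mathfrak p_i$ the prime of $k_i$ given by this embedding. Choose $h\ge1$ such that $\mathfrak p_i^h=(\pi_i)$ is principal for every $i$, and put
\[
\ell_i=\frac2h\log_p\overline{\pi}_i,\qquad
Q(x)=\sum_{i=1}^4\Bigl(\prod_{j\ne i}(\ell_j-\ell_i)\Bigr)x_i^2 .
\]
Let $\psi_i\colon G_{k_i}\to\Qp$ be the homomorphism which cuts out the anticyclotomic $\Zp$-extension of $k_i$ and which corresponds to $\log_p$ on the local units at $\mathfrak p_i$. For $x\in\mathbb P^3(\Qp)$, let $K_x/K$ be the $\Zp$-extension cut out by $\sum_i x_i\psi_i|_{G_K}$. The fields $K_x$ are distinct, and they are exactly the anticyclotomic $\Zp$-extensions of $K$.

\begin{thm}\label{thm:quadric}
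With this notation, suppose that every prime above $p$ ramifies in $K_x/K$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] $Q(x)=0$.
\item[\rm(ii)] $\delta(K_x/K)>0$.
\item[\rm(iii)] $X(K_x)$ is not semisimple at $T$.
\end{itemize}
In this case $\delta(K_x/K)=1$. There are uncountably many $x$ which satisfy both the ramification hypothesis and these conditions.
\end{thm}

Thus the finiteness in Maksoud's theorem does not extend to all $\Zp$-extensions of $K$, even if $K$ is abelian over $\Q$. Without a condition on ramification, positive Gross defect occurs much more widely.

\begin{thm}\label{thm:CM}
Let $K$ be a CM-field of degree at least $10$ in which $p$ splits completely. Then $K$ has uncountably many $\Zp$-extensions with positive Gross defect.
\end{thm}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

\subsection{Preliminaries from Galois cohomology}

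Let $k$ be a totally real field in which $p$ splits completely, and $E$ a finite extension of $\Qp$. Let $M$ be a finite-dimensional $E$-representation of $G_k$ with a filtration by subrepresentations whose graded pieces have finite image. We assume that $M$ is unramified outside a finite set $S$ containing the places above $p$ and $\infty$. We write $G_{k,S}$ for the Galois group of the maximal extension of $k$ unramified outside $S$.

\begin{lem}\label{lem:coh}
The following hold.
\begin{itemize}
\item[\rm(i)] $\dim H^1(G_{k,S},M)\ge\sum_{w\mid\infty}\dim M^{c_w=-1}$.
\item[\rm(ii)] If $v\mid p$, then $\dim H^1(G_v,M)=\dim M+\dim M^{G_v}$.
\item[\rm(iii)] If $v\nmid p\infty$, then every class in $H^1(G_v,M)$ is unramified.
\item[\rm(iv)] Suppose that no graded piece has a nonzero $G_v$-invariant vector for any $v\mid p$. Then $H^1(G_{k,S},M)\to\bigoplus_{v\mid p}H^1(G_v,M)$ is injective.
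\end{itemize}
\end{lem}

\begin{proof}
We use Tate's Euler characteristic formulas and local duality \cite[Chapters VII and VIII]{NSW}. The alternating sum $\dim H^1-\dim H^0-\dim H^2$ is equal to $\sum_{w\mid\infty}\dim M^{c_w=-1}$ for $G_{k,S}$, to $\dim M$ for $G_v$ with $v\mid p$, and to $0$ for $G_v$ with $v\nmid p\infty$. This gives (i). For finite $v$, the group $H^2(G_v,M)$ is dual to $M^*(1)^{G_v}$, which vanishes because the cyclotomic character has infinite order on $G_v$. This gives (ii). It also gives (iii), since the unramified classes form a subspace of dimension $\dim M^{G_v}$.

For (iv), suppose first that $M$ has finite image, and let $k'/k$ be the extension which it cuts out. Restriction embeds $H^1(G_{k,S},M)$ in $\Hom(G_{k'},M)$. A class which is trivial above $p$ becomes an everywhere unramified homomorphism by (iii). It is zero because the class number of $k'$ is finite.

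In general, take an exact sequence $0\to M'\to M\to M''\to0$, where $M''$ is the top graded piece. A class $z$ which is trivial above $p$ has zero image in $H^1(G_{k,S},M'')$, so it comes from some $z'\in H^1(G_{k,S},M')$. For $v\mid p$, the map $H^1(G_v,M')\to H^1(G_v,M)$ is injective since $(M'')^{G_v}=0$. Hence $z'$ is trivial above $p$, and $z'=0$ by induction on the length of the filtration.
\end{proof}

\subsection{A character which is odd at one place}\label{sec:setup}

Fix $N\ge1$ and an integer $f$ with $f(p-1)>N$. Let $U\subset\Qb_p$ be the unramified extension of $\Qp$ of degree $f$, and $\Delta$ the group of all roots of unity in $U$. This group is cyclic, of order $p^f-1$ if $p$ is odd and of order $2(2^f-1)$ if $p=2$. Since $U=\Qp(\Delta)$, the $\Qp[\Delta]$-module $U$ is irreducible. Symmetric powers of $U$ are always taken over $\Qp$.

\begin{lem}\label{lem:sym}
We have $(\Sym^jU)^\Delta=0$ for $1\le j\le N$.
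\end{lem}

\begin{proof}
Let $\zeta\in\Delta$ have order $p^f-1$. Its eigenvalues on $\Sym^jU$ are the $\zeta^e$ with $e=p^{i_1}+\dots+p^{i_j}$ and $0\le i_1,\dots,i_j<f$. Consider a nonempty sum of this kind which is divisible by $p^f-1$ and has as few terms as possible. No exponent $i$ occurs $p$ times, since these $p$ terms could be replaced by one term with exponent $i+1\bmod f$. Hence the sum is at most $p^f-1$. Equality must hold, so every exponent occurs $p-1$ times. Thus the sum has $f(p-1)>N$ terms.
\end{proof}

Let $n\ge2$. Choose a totally real field $k$ of degree $n$ in which $p$ splits completely. Such a field is given by a polynomial which is Eisenstein at an auxiliary prime, and which is close, over both $\mathbb R$ and $\Qp$, to a product of $n$ distinct linear factors. Fix a real place $w_0$ of $k$, and choose a character $\eta\colon G_k\to\Delta$ such that
\begin{itemize}
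\item $\eta$ is unramified at $v$ and $\eta(G_v)=\Delta$ for every $v\mid p$;
\item $\eta(c_{w_0})=-1$, and $\eta(c_w)=1$ for every real place $w\ne w_0$.
\end{itemize}
It exists by the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}. Indeed, an obstruction can arise only if $4$ divides $\#\Delta$ and a condition is imposed above $2$, and these never happen together here.

We let $G_k$ act on $U$ through $\eta$. By Lemma \ref{lem:coh} (i), there is a cocycle $u\colon G_{k,S}\to U$ whose class is nonzero. We fix it, and we enlarge $S$ freely below. Put
\[
\Sigma=\{v\mid p\ :\ u_v\ne0\text{ in }H^1(G_v,U)\},\qquad t=\#\Sigma .
\]

\subsection{The number of ramified primes}

We need two results from transcendence theory. Let $\mathcal L\subset\Qb_p$ be the $\Qb$-span of the logarithms of nonzero algebraic numbers.
\begin{itemize}
\item[(B)] (Brumer \cite{Br}) If $p$-adic logarithms of algebraic numbers are linearly independent over $\Q$, then they are linearly independent over $\Qb$.
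\item[(WR)] (Waldschmidt \cite{Wa}, Roy \cite[Corollary 1]{Ro}) An $m\times m'$ matrix whose entries lie in $\mathcal L$ and are linearly independent over $\Qb$ has rank at least $mm'/(m+m')$.
\end{itemize}
See \cite[\S2]{Ma} for this form of the statements. We apply them to an isotypic part of a unit group, as Laurent \cite{La} did for the Leopoldt defect.

\begin{prop}\label{prop:support}
We have $t\ge\sqrt n$.
\end{prop}

\begin{proof}
Let $L/\Q$ be a finite Galois extension containing the field cut out by $\eta$. Put $G=\Gal(L/\Q)$ and $H=\Gal(L/k)$. We identify $G$ with the set of embeddings $L\to\Qb_p$. Since $p$ splits completely in $k$, the cosets $gH$ correspond bijectively to the primes of $k$ above $p$.

The restriction of $u$ to $G_L$ is a nonzero homomorphism, and it satisfies $u(gyg^{-1})=\eta(g)u(y)$ for $g\in G_k$ and $y\in G_L$. By class field theory it induces a homomorphism on $(\mathcal O_L\otimes\Zp)^\times$, which has the form
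\[
y\longmapsto\sum_{g\in G}\alpha(g)\log_p(gy)
\]
for a unique function $\alpha\colon G\to\Qb_p$. This homomorphism kills the global units, and it is nonzero because the class number of $L$ is finite. The equivariance of $u$ gives $\alpha(gh)=\eta(h)^{-1}\alpha(g)$ for $h\in H$. Moreover, $\alpha$ vanishes on the cosets which correspond to primes outside $\Sigma$. So the support of $\alpha$ consists of distinct cosets $g_1H,\dots,g_sH$ with $1\le s\le t$.

Put $\mathcal E=\Qb\otimes\mathcal O_L^\times$. By (B), the logarithm extends to an injective $\Qb$-linear map $\log_p\colon\mathcal E\to\mathcal L$. By Dirichlet's theorem, the $H$-module $\mathcal E\oplus\Qb$ is the permutation module on the infinite places of $L$. Since $\eta$ is nontrivial and is even at exactly $n-1$ real places, the $\eta$-eigenspace of $H$ in $\mathcal E$ has a basis $\varepsilon_1,\dots,\varepsilon_{n-1}$. For each $j$ we have
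\[
0=\sum_{g\in G}\alpha(g)\log_p(g\varepsilon_j)=\#H\sum_{i=1}^s\alpha(g_i)\log_p(g_i\varepsilon_j).
\]
Hence the $s\times(n-1)$ matrix $(\log_p(g_i\varepsilon_j))$ has rank at most $s-1$.

We claim that its entries are linearly independent over $\Qb$. The representation $W=\Ind_H^G\eta$ is a sum of $n$ lines, which $G$ permutes transitively. Since $k$ is totally real, a complex conjugation preserves each line, and it acts on them by the signs of $\eta$ at the $n$ real places. So it acts by $-1$ on exactly one line. By conjugation, the reflection in each of the $n$ lines lies in the image of $G$. It follows that a nonzero subrepresentation contains one of the lines, and then all of them. Thus $W$ is irreducible over $\Qb$, and the evaluation map
\[
W\otimes\Hom_G(W,\mathcal E)\longrightarrow\mathcal E
\]
is injective. By Frobenius reciprocity, this says that the elements $g\varepsilon_j$, with $g$ running over representatives of $G/H$, are linearly independent. The claim follows from the injectivity of $\log_p$.

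Now (WR) gives $s-1\ge s(n-1)/(s+n-1)$, that is, $s^2\ge s+n-1$. Hence $t^2\ge s^2\ge n$.
\end{proof}

\subsection{Quotients of the split Iwasawa module}

Consider the truncated symmetric algebra and its augmentation ideal,
\[
A=\bigoplus_{j=0}^N\Sym^jU,\qquad I=\bigoplus_{j=1}^N\Sym^jU,\qquad
d=\dim_{\Qp}I=\binom{N+f}{f}-1 .
\]
Note that $d$ does not depend on $n$. The group $\Delta$ acts on $A$ by algebra automorphisms. Since $u$ is a cocycle, the formula
\[
g\cdot P=\exp(u(g))\,\eta(g)(P)\qquad(g\in G_k,\ P\in A)
\]
defines an action of $G_k$ on $A$. Here the exponential is a finite sum in $A$. The ideals $I^j$ are stable, and $G_k$ acts on $I^j/I^{j+1}=\Sym^jU$ through $\eta$. The cocycle
\[
\kappa(g)=g\cdot1-1=\exp(u(g))-1
\]
has values in $I$, and it reduces to $u$ modulo $I^2$.

Let $F/k$ be the cyclic extension cut out by $\eta$. It has a real place, because $n\ge2$. Fix a nonzero $\Qp$-linear form $\theta$ on $U$. Since $U$ is irreducible, we have
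\begin{equation}\label{eq:theta}
\bigcap_{\zeta\in\Delta}\ker(\theta\circ\zeta)=0 .
\end{equation}
The group $u(G_F)$ is nonzero and $\Delta$-stable. So $\psi=\theta\circ u|_{G_F}$ is a nonzero homomorphism, and it cuts out a $\Zp$-extension $F_\infty/F$.

\begin{prop}\label{prop:key}
Let $E/\Qp$ be finite, and let $\rho\colon G_k\to E^\times$ be a character of finite order which is odd at all real places and trivial on $G_v$ for all $v\mid p$. Let $F'/k$ be a finite abelian extension containing $F$ and the field cut out by $\rho$, and put $F'_\infty=F'F_\infty$. Let $g\in G_F$ act on $J=E[Y]/(Y^N)$ by multiplication by $\rho(g)\exp(\psi(g)Y)$. Then there is a $G_F$-equivariant surjection
\[
E\otimes_{\Zp}X'(F'_\infty)\longrightarrow J^{\oplus b}
\]
for some $b\ge t-d$.
\end{prop}

\begin{proof}
\emph{Step 1: a space of cohomology classes.}
Put $M=I\otimes_{\Qp}E(\rho)$. On a decomposition group above $p$ we identify $M$ with $I\otimes E$. Let $\mathcal H$ be the space of all $z\in H^1(G_{k,S},M)$ such that
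\[
z_v\in E\kappa_v\quad(v\in\Sigma),\qquad z_v=0\quad(v\mid p,\ v\notin\Sigma).
\]
If $w\ne w_0$ is real, then $\eta(c_w)=1$ and $2u(c_w)=u(c_w^2)=0$. So $c_w$ acts trivially on $I$, and by $-1$ on $M$. Lemma \ref{lem:coh} (i) gives
\[
\dim H^1(G_{k,S},M)\ge(n-1)d .
\]
For $v\mid p$, the graded pieces of $M$ have no $G_v$-invariants, by Lemma \ref{lem:sym} and the equality $\eta(G_v)=\Delta$. Hence $\dim H^1(G_v,M)=d$ by Lemma \ref{lem:coh} (ii). For $v\in\Sigma$ the class $\kappa_v$ is nonzero, because it maps to $u_v$. Therefore
\[
b:=\dim\mathcal H\ge(n-1)d-(nd-t)=t-d .
\]

\emph{Step 2: a class in $\mathcal H$ is determined by its leading term.}
Let $\bar z$ be the image of $z\in\mathcal H$ in $H^1(G_{k,S},U\otimes E(\rho))$, and suppose that $\bar z=0$. If $v\in\Sigma$ and $z_v=\beta\kappa_v$, then $\beta u_v=\bar z_v=0$, and so $\beta=0$. Thus $z$ is trivial at every $v\mid p$, and $z=0$ by Lemma \ref{lem:coh} (iv).

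\emph{Step 3: passage to $X'(F'_\infty)$.}
The linear map $y\mapsto\theta(y)Y$ on $U$ extends to an algebra homomorphism $A\to\Qp[Y]/(Y^{N+1})$. We restrict it to $I$, divide by $Y$ and twist by $\rho$. The result is a $G_F$-equivariant map $\Theta\colon M\to J$. The normal subgroup $G_{F'_\infty}$ of $G_F$ acts trivially on $J$. So each $z\in\mathcal H$ gives a $G_F$-equivariant homomorphism
\[
\varphi_z=\Theta\circ z|_{G_{F'_\infty}}\colon G_{F'_\infty}\longrightarrow J,
\]
which depends only on the class $z$, and depends on it linearly. Its image is an abelian pro-$p$ group. It is unramified at the finite places outside $p$ by Lemma \ref{lem:coh} (iii), and at infinity because $J$ is torsion-free.

Let $D=gG_vg^{-1}$ be any decomposition group of $G_k$ above $p$. The global classes $z$ and $\kappa$ are invariant under conjugation by $g$, and the actions of $g$ on $M$ and on $I\otimes E$ differ by the scalar $\rho(g)$. Hence the class $z|_D$ is a multiple of $\kappa|_D$. For $y\in G_F$ we have
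\[
\Theta(\kappa(y))=\sum_{j=1}^N\frac{\psi(y)^j}{j!}\,Y^{j-1},
\]
and this is zero if $y\in G_{F_\infty}$. So $\varphi_z$ vanishes on $D\cap G_{F'_\infty}$. We conclude that $\varphi_z$ factors through $X'(F'_\infty)$.

\emph{Step 4: surjectivity.}
We claim that $\varphi_z\not\equiv0\pmod Y$ if $z\ne0$. By Step 2, the class $\bar z$ restricts to a nonzero $G_k$-equivariant homomorphism $G_{F'}\to U\otimes E(\rho)$. The $E$-span of its image is $\Delta$-stable. By (\ref{eq:theta}), the homomorphism
\[
\theta\circ\bar z\colon G_{F'}\longrightarrow E
\]
is therefore nonzero. Conjugation by $g\in G_F$ multiplies it by $\rho(g)$, and its restriction to $G_{F'_\infty}$ is $\varphi_z\bmod Y$. If this restriction were zero, then $\theta\circ\bar z$ would be a multiple of $\psi|_{G_{F'}}$, which is invariant under conjugation by $G_F$. Then $\rho$ would be trivial on $G_F$. This is impossible, since $F$ has a real place and $\rho$ is totally odd. The claim is proved.

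Let $z_1,\dots,z_b$ be a basis of $\mathcal H$, and consider the map
\[
(\varphi_{z_1},\dots,\varphi_{z_b})\colon E\otimes_{\Zp}X'(F'_\infty)\longrightarrow J^{\oplus b}.
\]
By the claim, its components are linearly independent modulo $Y$. So it is surjective modulo $Y$. Choose $g\in G_{F'}$ with $\psi(g)\ne0$. The image is stable under the unipotent operator $\exp(\psi(g)Y)$, and hence under its logarithm $\psi(g)Y$. It is thus an $E[Y]$-submodule, and the map is surjective by Nakayama's lemma.
\end{proof}

\subsection{Completion of the proof}

Let $N$, $a$ and $r$ be as in Theorem \ref{thm:large}. We make the choices of \S\ref{sec:setup} with $n\ge(a+d)^2$. Then $t-d\ge a$ by Proposition \ref{prop:support}.

Choose an imaginary quadratic field $B_0$ in which $p$ splits. Let $\rho_0$ be its character, and put $F_0=FB_0$. Next choose a prime $l\ne p$ which is unramified in $F_0$ and splits completely in $\Q(\mu_{2p^r},p^{1/p^r})$. Let $B$ be the subfield of $\Q(\mu_l)$ of degree $p^r$. Both $-1$ and $p$ are $p^r$-th powers modulo $l$, so $B$ is real and $p$ splits completely in it. Put
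\[
F'=F_0B,\qquad \Ki=F'F_\infty .
\]
The prime $l$ is totally ramified in $B$ and unramified in $F_0F_\infty$. Hence
\[
\Gal(\Ki/F_0)=\Gal(\Ki/F_0F_\infty)\times\Gal(\Ki/F')\simeq\Gal(B/\Q)\times\Zp .
\]
Let $\sigma$ and $\gamma'$ be topological generators of the two factors, and put $\gamma=\sigma\gamma'$. The closed subgroup generated by $\gamma$ is open and isomorphic to $\Zp$. Let $K$ be its fixed field, so that $\Ki/K$ is a $\Zp$-extension of a number field.

Put $E=\Qp(\mu_{p^r})$, and let $\zeta\in\mu_{p^r}$. There is a character $\xi$ of $\Gal(B/\Q)$ with $\xi(\sigma)=\zeta$. Proposition \ref{prop:key} applies to $\rho=(\rho_0\xi)|_{G_k}$. The element $\gamma$ acts on the corresponding module $J$ by $\zeta\exp(\psi(\gamma')Y)$, where $\psi(\gamma')\ne0$. This is a single Jordan block of size $N$ with eigenvalue $\zeta$.

The number of Jordan blocks of size at least $N$ with a given eigenvalue cannot increase on passing to a quotient. So $\gamma$ has at least $a$ such blocks with eigenvalue $\zeta$ on $E\otimes X'(\Ki)$, and hence also on $E\otimes X(\Ki)$. If $\zeta$ has order $p^j$, these blocks correspond to the elementary divisors $\Phi_j^{\,e}$ with $e\ge N$. This proves Theorem \ref{thm:large}. \qed

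\begin{rem}\label{rem:ram}
Every prime above $\Sigma$ ramifies in $\Ki/K$. Indeed, for $v\in\Sigma$ we have $U^{G_v}=0$, so $u_v$ is ramified. The image of the inertia group under $u$ is then nonzero and $\Delta$-stable, so it spans $U$. The weak $p$-adic Schanuel conjecture would make the entries of the matrix in Proposition \ref{prop:support} algebraically independent, and this would force $t=n$. Under that conjecture, all primes above $p$ ramify in our examples.
\end{rem}

\section{Proofs of Theorems \ref{thm:quadric} and \ref{thm:CM}}\label{sec:split}

\subsection{The Gross defect}

For a number field $K$, put $V=\Hom(G_K,\Qp)$. The $\Zp$-extensions of $K$ correspond to the lines in $V$. For nonzero $\psi\in V$, put
\[
V(\psi)=\{\psi'\in V\ :\ \psi'_v\in\Qp\psi_v\text{ for all }v\mid p\}.
\]
The following description is known; see \cite[\S3.1]{Ma}.

\begin{lem}\label{lem:defect}
If $\psi$ cuts out $\Ki/K$, then $\delta(\Ki/K)=\dim V(\psi)-1$.
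\end{lem}

\begin{proof}
Since $H^2(\Gamma,\Qp)=0$, restriction gives an isomorphism $V/\Qp\psi\simeq\Hom(G_{\Ki},\Qp)^\Gamma$. Every $\psi'\in V$ is unramified outside $p$. It vanishes on $G_v\cap\ker\psi$ if and only if $\psi'_v\in\Qp\psi_v$. Hence $\Hom(X'(\Ki)_\Gamma,\Qp)\simeq V(\psi)/\Qp\psi$.
\end{proof}

Now let $K$ be a CM-field of degree $2s$ in which $p$ splits completely. For each $v\mid p$, local class field theory identifies $\Hom(G_v,\Qp)$ with the plane spanned by $\log_p$ and $\ord_p$. The minus part $V^-$ of $V$ has dimension $s$, since the minus part of the global units is finite.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Let $v_1,\dots,v_s$ represent the pairs of conjugate primes above $p$. Since $s\ge5$, there is a nonzero $\psi'\in V^-$ with $\psi'_{v_1}=\psi'_{v_2}=0$. The $s-2$ linear equations
\[
\psi_{v_i}\wedge\psi'_{v_i}=0\qquad(3\le i\le s)
\]
define a subspace of $V^-$ of dimension at least $2$ which contains $\psi'$. Choose a plane $P$ in this subspace with $\psi'\in P$. The image of $P$ in $\Hom(G_v,\Qp)$ has dimension at most $1$ for $v=v_1,\dots,v_s$, and by conjugation for every $v\mid p$. All but finitely many lines $\Qp\psi\subset P$ map onto each of these images. For such a line we have $P\subset V(\psi)$, and Lemma \ref{lem:defect} applies.
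\end{proof}

\subsection{The quadric}

Let $K$ be as in Theorem \ref{thm:quadric}. Put $G=\Gal(K/\Q)$, and let $\chi_i$ be the character of $k_i$. Then $\chi_1\chi_2\chi_3\chi_4=1$. Leopoldt's conjecture holds for $K$ by \cite{Br}. So $V$ has dimension $5$, and it has a basis consisting of the logarithm $\psi_0$ of the cyclotomic character and the restrictions of $\psi_1,\dots,\psi_4$.

We index the primes of $K$ above $p$ by the embeddings $g\colon K\to K\subset\Qp$, where $g\in G$. The local component of $\psi_i$ at $g$ is
\begin{equation}\label{eq:local}
\chi_i(g)(\log_p+\ell_i\,\ord_p).
\end{equation}
Indeed, it has this form with some constant $\ell$ in place of $\ell_i$. The reciprocity law for $\pi_i\in k_i^\times$ gives $\log_p\pi_i+h\ell-\log_p\overline\pi_i=0$. Since $\pi_i\overline\pi_i=p^h$, we obtain $\ell=\ell_i$.

The numbers $\ell_i$ are nonzero and distinct. To see this, note that $\overline\pi_i$ is a unit of $\Zp$, and that the primes of $K$ dividing it are those with $\chi_i(g)=-1$. So neither $\overline\pi_i$ nor $\overline\pi_i/\overline\pi_j$, for $i\ne j$, is a root of unity. In particular, $Q$ is nondegenerate.

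For $x\in\Qp^4$, put $\psi^x=\sum_i x_i\psi_i$. By (\ref{eq:local}), its component at $g$ is $a_g(x)\log_p+b_g(x)\ord_p$, where
\[
a_g(x)=\sum_i\chi_i(g)x_i,\qquad b_g(x)=\sum_i\chi_i(g)\ell_ix_i .
\]
Thus every prime above $p$ ramifies in $K_x/K$ if and only if
\begin{equation}\label{eq:ram}
a_g(x)\ne0\quad\text{for all }g\in G .
\end{equation}

\begin{prop}\label{prop:quadric}
Assume {\rm(\ref{eq:ram})}. Then $\delta(K_x/K)=1$ if $Q(x)=0$, and $\delta(K_x/K)=0$ otherwise.
\end{prop}

\begin{proof}
The space $V(\psi^x)$ is stable under complex conjugation, so it is the sum of its plus and minus parts. If it contained $\psi_0$, then $b_g(x)=0$ for all $g$, which forces $x=0$. Hence $V(\psi^x)\subset V^-$.

Put $\ell_{ij}=\ell_j-\ell_i$. By (\ref{eq:ram}), we have $\psi^y\in V(\psi^x)$ if and only if
\[
a_g(x)b_g(y)-b_g(x)a_g(y)=\sum_{i<j}(\chi_i\chi_j)(g)\,\ell_{ij}(x_iy_j-x_jy_i)
\]
vanishes for every $g$. The three characters $\chi_1\chi_2=\chi_3\chi_4$, $\chi_1\chi_3=\chi_2\chi_4$ and $\chi_1\chi_4=\chi_2\chi_3$ are distinct. So the condition is $R(x)y=0$, where
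\[
R(x)=\begin{pmatrix}
-\ell_{12}x_2&\ell_{12}x_1&-\ell_{34}x_4&\ell_{34}x_3\\
-\ell_{13}x_3&-\ell_{24}x_4&\ell_{13}x_1&\ell_{24}x_2\\
-\ell_{14}x_4&-\ell_{23}x_3&\ell_{23}x_2&\ell_{14}x_1
\end{pmatrix}.
\]
By Lemma \ref{lem:defect}, we have $\delta(K_x/K)=3-\rank R(x)$.

The determinant of the last three columns is
\[
x_1\bigl(\ell_{12}\ell_{13}\ell_{14}x_1^2-\ell_{12}\ell_{23}\ell_{24}x_2^2+\ell_{13}\ell_{23}\ell_{34}x_3^2-\ell_{14}\ell_{24}\ell_{34}x_4^2\bigr)=x_1Q(x).
\]
So $R$ has rank $3$ over the field of rational functions in $x$. Its kernel contains both $x$ and the vector of signed maximal minors. Hence the four maximal minors are $\pm x_iQ(x)$, and $\rank R(x)=3$ if and only if $Q(x)\ne0$.

Suppose that $Q(x)=0$, and choose $i$ with $x_i\ne0$. Since $Q$ is nondegenerate, the differential of $x_iQ$ at $x$ is nonzero. If $R(x)$ had rank at most $1$, the differentials of all its $3\times3$ minors would vanish at $x$. Therefore $\rank R(x)=2$.
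\end{proof}

This proves the equivalence of (i) and (ii). We next count the solutions. Put $m_i=\prod_{j\ne i}(\ell_j-\ell_i)$. Lagrange interpolation gives $\sum_i\ell_i^{\,e}/m_i=0$ for $e=0,1,2$. Hence $Q$ vanishes on the plane
\[
\{\,((\alpha+\beta\ell_i)/m_i)_i\ :\ \alpha,\beta\in\Qp\,\}.
\]
So $Q$ is hyperbolic, and the surface $Q=0$ is isomorphic to $\mathbb P^1\times\mathbb P^1$ over $\Qp$. Condition (\ref{eq:ram}) removes only finitely many curves from it, and uncountably many $\Qp$-points remain.

\subsection{Failure of semisimplicity}

It remains to prove the equivalence of (ii) and (iii). Assume (\ref{eq:ram}), and put $\psi=\psi^x$.

That (iii) implies (ii) is \cite[Proposition 6]{JS}, and we recall the argument. The field $K_x$ has only finitely many primes above $p$, and an open subgroup of $\Gamma$ acts trivially on their decomposition groups in $X(K_x)$. So the kernel of $X(K_x)\to X'(K_x)$ is killed by $\gamma^{p^m}-1$ for some $m$. If $\delta(K_x/K)=0$, then the localization of $X'(K_x)$ at $(T)$ is zero. The localization of $X(K_x)$ at $(T)$ is then killed by $T$.

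Conversely, suppose that there is some $\psi'\in V(\psi)\setminus\Qp\psi$. Let $g\in G_K$ act on $J=\Qp[Y]/(Y^2)$ by $1+\psi(g)Y$, and consider the exact sequence
\[
0\longrightarrow\Qp Y\longrightarrow J\longrightarrow\Qp\longrightarrow0 .
\]
Let $S$ be the set of places above $p$ and $\infty$. Since $\dim V=5$ and $K$ has four complex places, the global Euler characteristic formula gives $H^2(G_{K,S},\Qp)=0$. So $\psi'$ lifts to a class $z\in H^1(G_{K,S},J)$. Its restriction is a $G_K$-equivariant homomorphism $\varphi\colon G_{K_x}\to J$, unramified outside $p$.

Let $G_v$ be any decomposition group above $p$, and write $\psi'_v=\beta\psi_v$. The cocycle $\kappa=\psi+\frac12\psi^2Y$ lifts $\psi$ and vanishes on $G_{K_x}$. The class $z_v-\beta\kappa_v$ comes from $\Hom(G_v,\Qp Y)$. Since $\psi_v$ is ramified, $\Hom(G_v,\Qp)$ is spanned by $\psi_v$ and an unramified homomorphism. Both vanish on the inertia subgroup of $G_v\cap G_{K_x}$. Hence $\varphi$ is also unramified above $p$.

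We obtain a $\Gamma$-equivariant map $\Qp\otimes X(K_x)\to J$. Its reduction modulo $Y$ is the restriction of $\psi'$, which is nonzero, so the map is surjective. Since $\gamma$ acts on $J$ as a unipotent Jordan block of size $2$, the module $X(K_x)$ is not semisimple at $T$. This proves Theorem \ref{thm:quadric}. \qed

\end{document}
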